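\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathbf K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

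\begin{document}

\title[The marked length spectrum on higher-step nilmanifolds]
{The Marked Length Spectrum Does Not Determine the Laplace Spectrum of a Riemannian Nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Marked length spectrum, Laplace spectrum, closed geodesics, nilpotent Lie groups}

\begin{abstract}
Gornet conjectured in 1995 that Riemannian nilmanifolds with the same marked length spectrum are isospectral on functions. Eberlein had proved this in step two, and Gornet proved it for a class of three-step nilmanifolds. We disprove the conjecture in every step $k\ge 3$. There are arbitrarily large finite families of $k$-step nilmanifolds with the same marked length spectrum and volume, no two of which are isospectral on $p$-forms for any $p\ge0$. We also examine the four hypotheses of Gornet's theorem and show that the theorem fails when any one of them is deleted. In particular, there are locally isometric counterexamples. Her hypothesis on the centers of the lattices is superfluous when the center of the group has dimension one, but not when it has dimension two.
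\end{abstract}

\maketitle

\head{Section 1: Introduction}

Two closed Riemannian manifolds are \emph{isospectral} if their Laplacians on functions have the same eigenvalues with the same multiplicities. Isospectrality on $p$-forms is defined in the same way from the operator $d\delta+\delta d$.

To each free homotopy class of a closed Riemannian manifold, attach the set of lengths of all smoothly closed geodesics in that class. An isomorphism of fundamental groups that preserves these sets is said to \emph{mark} the length spectrum. If such an isomorphism exists, the two manifolds have the same \emph{marked length spectrum}.

This paper asks whether the marked length spectrum determines the Laplace spectrum of a \emph{Riemannian nilmanifold} $(\Gamma\bs G,g)$. Here $G$ is a simply connected nilpotent Lie group, $\Gamma$ is a lattice (a cocompact, discrete subgroup), and $g$ is a left invariant metric.

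For negatively curved surfaces the marked length spectrum determines even the metric, by Croke \cite{Cr} and Otal \cite{Ot}. For Zoll spheres it does not determine the Laplace spectrum. Among nilmanifolds, Eberlein \cite{E} showed that in step two every marking is the composite of a $\Gamma$-almost inner automorphism and an isometry. By work of Gordon and Wilson \cite{GW}, \cite{G}, the manifolds are then isospectral on functions and on forms. Gornet showed that the conclusion about forms fails in step three, first for pairs \cite{Gt2} and later for continuous families \cite{Gt3}. Her examples are all isospectral on functions, in accordance with her main theorem. Strict nonsingularity is recalled in Section 2.2.

\begin{stmt}{Gornet's Theorem \cite[3.2.2]{Gt2}}
Two Riemannian nilmanifolds $(\Gamma_1\bs G,g_1)$ and $(\Gamma_2\bs G,g_2)$ with the same marked length spectrum are isospectral on functions, provided that
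\begin{enumerate}
\item[(a)] $g_1=g_2$,
\item[(b)] $G$ is strictly nonsingular,
\item[(c)] $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$, and
\item[(d)] $G$ is three-step nilpotent.
\end{enumerate}
\end{stmt}

Gornet conjectured \cite[Section 1]{Gt2} that the conclusion holds for all Riemannian nilmanifolds. To our knowledge the conjecture has remained open. We show that it is false in every step not covered by Eberlein's theorem.

\begin{stmt}{Main Theorem 3.2.1}
For all $k\ge3$ and $r\ge2$ there are $r$ strictly nonsingular $k$-step Riemannian nilmanifolds with the same marked length spectrum and the same volume, no two of which are isospectral on functions, or on $p$-forms for any $p$.
\end{stmt}

\begin{stmt}{Main Example}
Example I is a pair of three-step nilmanifolds of dimension $23$ with the same marked length spectrum and with scalar curvatures $-31/2$ and $-16$. The marked length spectra still agree if each length in each class is counted once for every connected family of closed geodesics that realizes it.
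\end{stmt}

The method is the following. We change the metric only by tilting the orthogonal complement of the center. On a strictly nonsingular group, the noncentral classes cannot detect this. We then arrange that every geodesic through the identity can be rotated into a fixed totally geodesic subgroup, which we call a core. The central classes detect only the core. Our Lie algebras are built from repeated blocks of two types. The core records which types occur, whereas the scalar curvature also records how often they occur.

The treatment of noncentral classes is Gornet's, and tilted complements appear in her deformations \cite[Example I]{Gt3}. A linear version of the insensitivity to repeated blocks is visible in the formulas for closed geodesics on Heisenberg manifolds \cite{G}, \cite{E}.

The method also shows that none of (a)--(d) can be deleted from Gornet's Theorem. Each pair in Table I has the same marked length spectrum, is not isospectral on functions, and violates exactly one hypothesis.

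\begin{center}
\medskip
Table I: Nonisospectral Pairs with the Same Marked Length Spectrum

\smallskip
{\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Example & (a) Same & (b) Strictly & (c) Same central & (d) Three-\\
 & metric & nonsingular & lattice & step\\
\hline
I (23 dim), II (15 dim) & No & Yes & Yes & Yes\\ \hline
III (30 dim) & Yes & No & Yes & Yes\\ \hline
IV (78 dim) & Yes & Yes & No & Yes\\ \hline
V (205 dim) & Yes & Yes & Yes & No\\ \hline
\end{tabular}}
\medskip
\end{center}

In the positive direction, Theorem 3.3.1 removes (c) when $Z(G)$ has dimension one. This is sharp, since the center in Example IV has dimension two. Example V has versions in every step $k\ge5$. We do not know whether (a), (b) and (c) suffice in step four, nor whether $15$ is the least dimension of a counterexample.

Section 2 fixes notation. Section 3 develops the method and deduces the Main Theorem from the Main Example. Examples I and II are constructed in Section 4, and the locally isometric Examples III--V in Section 5.

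\head{Section 2: Background and Notation}

\head{Section 2.1: Definitions}

Throughout, $G$ is a simply connected nilpotent Lie group with Lie algebra $\fg$ and center $Z(G)=\exp\fz$. All metrics are left invariant and are identified with inner products on $\fg$. We use the same letter for a homomorphism and its differential. Once a basis has been chosen, $E^*$ denotes the coordinate function belonging to the basis vector $E$.

An element $x\in G$ \emph{translates} a geodesic $\sigma$ of $(G,g)$ if $x\sigma(t)=\sigma(t+1)$ for all $t\in\R$. Let $\Per_g(x)$ be the set of speeds of the geodesics translated by $x$. We allow constant geodesics, so $0\in\Per_g(x)$ exactly when $x=e$. If $\gamma$ lies in a lattice $\Gamma$, the positive elements of $\Per_g(\gamma)$ are the lengths of the closed geodesics of $(\Gamma\bs G,g)$ in the free homotopy class of $\gamma$.

Reversing geodesics shows that $\Per_g(x^{-1})=\Per_g(x)$. For a Riemannian product,
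\begin{equation}
\Per_{g\times g'}(x,x')=\{\sqrt{\lambda^2+\lambda'^2}:\lambda\in\Per_g(x),\ \lambda'\in\Per_{g'}(x')\}.\tag{2.1.1}
\end{equation}

\begin{stmt}{2.1.2 Definition}
Two metrics $g,g'$ on $G$ are \emph{isoperiodic} if $\Per_g(x)=\Per_{g'}(x)$ for every $x\in G$.
\end{stmt}

In that case, for every lattice $\Gamma$, the identity marks the length spectrum between $(\Gamma\bs G,g)$ and $(\Gamma\bs G,g')$. If moreover $g'=\Phi^*g$ for an automorphism $\Phi$, the second manifold is isometric to $(\Phi(\Gamma)\bs G,g)$.

\head{Section 2.2: Nilmanifolds}

We use the following facts about lattices; see \cite{Ra}, \cite{CG}. A basis of $\fg$ with rational structure constants determines a subgroup $G_\Q$, the exponential of its rational span. We then call $G$ and $\fg$ \emph{rational}. Finitely generated subgroups of $G_\Q$ are discrete. The group $G_\Q$ contains lattices, and any two of them are commensurable. An isomorphism between lattices extends to the ambient groups.

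If $L=\exp\fl$ is a central subgroup, $G/L$ carries the \emph{quotient metric} $\bar g$, for which $G\to G/L$ is a Riemannian submersion.

Following \cite{Gt1}, call $\fg$ and $G$ \emph{strictly nonsingular} if $\fz\subset[X,\fg]$ for every $X\notin\fz$.

\medskip\noindent\textbf{2.2.1 Central products.}
Let $\fg_1,\dots,\fg_m$ be strictly nonsingular with centers $\R W_1,\dots,\R W_m$. Their \emph{central product} is the quotient of $\bigoplus\fg_i$ that identifies all the $W_i$ with one vector $W$. It is strictly nonsingular with center $\R W$, and its step is the largest step of a factor. Given metrics for which the $W_i$ are unit vectors, we use the metric for which every $\fg_i$ embeds isometrically and the subspaces $W_i^\perp\subset\fg_i$ are mutually orthogonal.

\medskip\noindent\textbf{2.2.2 Curvature.}
For an orthonormal basis $\{E_i\}$ of $\fg$, the Laplacian on functions is $\Delta=-\sum E_i^2$, and
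\[
\Ric(Y,Y)=-\tfrac12\sum_i|[Y,E_i]|^2+\tfrac14\sum_{i,j}\langle[E_i,E_j],Y\rangle^2,
\qquad
\scal=-\tfrac12\sum_{i<j}|[E_i,E_j]|^2 .
\]
In particular, scalar curvature is additive under central products.

\medskip\noindent\textbf{2.2.3 Heat invariants.}
On a closed $n$-manifold, the first three coefficients of the heat trace on functions are the integrals of
\[
1,\qquad \tfrac16\scal,\qquad \tfrac1{360}\left(5\scal^2-2|\Ric|^2+2|R|^2\right).
\]
On $p$-forms, the first two are the integrals of
\[
\binom np,\qquad \binom np\left(\frac16-\frac{p(n-p)}{n(n-1)}\right)\scal .
\]
See \cite{BGM} and \cite{Pa}. On a nilmanifold the integrands are constant. Hence the spectrum on functions determines $\scal$ and $|R|^2-|\Ric|^2$. If $n\equiv2\pmod 3$, then $n(n-1)\ne6p(n-p)$, so the spectrum on $p$-forms determines $\scal$ for each single $p$ with $0\le p\le n$.

\head{Section 3: The Marked Length Spectrum vs.\ the Laplace Spectrum in Higher Step}

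\head{\S3.1 Preliminaries}

For the center of a strictly nonsingular three-step group, the first lemma is \cite[Theorem 3.2.4]{Gt2}. The orthogonality relation behind it is due to Eberlein in step two, to Gornet in step three, and to Schueth in general; see \cite[\S3.1]{Gt2}. We include a proof in the form that we need.

\begin{stmt}{3.1.1 Lemma}
Let $L=\exp\fl$ be a central subgroup of $G$, and let $x=\exp X$ satisfy $\fl\subset[X,\fg]$. Then $\Per_g(x)=\Per_{\bar g}(\bar x)$, where $\bar x$ is the image of $x$ in $G/L$.
\end{stmt}

\begin{proof}[Proof of Lemma 3.1.1]
Suppose that $x$ translates $\sigma$. For $Y\in\fg$, let $\tilde Y$ be the Killing field generated by left multiplication by $\exp tY$. Then $J(Y)=\langle\tilde Y,\dot\sigma(t)\rangle$ is independent of $t$. Left multiplication by $x$ carries $\tilde Y$ to $\widetilde{\Ad_xY}$ and $\dot\sigma(t)$ to $\dot\sigma(t+1)$. So $J$ vanishes on $(\Ad_x-1)\fg=[X,\fg]$, and in particular on $\fl$. Thus $\sigma$ is horizontal. It projects to a geodesic of the same speed that is translated by $\bar x$.

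Conversely, suppose that $\bar x$ translates $\bar\sigma$, and let $\sigma$ be a horizontal lift of $\bar\sigma$. This is a geodesic of the same speed. The curves $x\sigma(t)$ and $\sigma(t+1)$ are horizontal lifts of one curve, so
\[
h(\sigma)\,x\,\sigma(t)=\sigma(t+1)
\]
for a unique $h(\sigma)\in L$. Choose a linear map $\eta:\fl\to\fg$ with $[\eta(Y),X]=Y$, and put $a(z)=\exp\eta(\log z)$ for $z\in L$. Since $\fl$ is central, $a(z)xa(z)^{-1}=zx$. Therefore $x$ translates the geodesic $a(h(\sigma))^{-1}\sigma$.
\end{proof}

\begin{stmt}{3.1.2 Definition}
A \emph{core} of $(\fg,g)$ is a subalgebra $\fh\supset\fz$ such that
\begin{enumerate}
\item[(i)] $\fh$ is the fixed set of an orthogonal automorphism of $\fg$, and
\item[(ii)] each vector of $\fg$ is carried into $\fh$ by some orthogonal automorphism that fixes $\fz$ pointwise.
\end{enumerate}
Two metrics $g,g'$ on $\fg$ have \emph{matching cores} if they have cores $\fh,\fh'$ and there is an isometric isomorphism $(\fh,g)\to(\fh',g')$ that is the identity on $\fz$.
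\end{stmt}

\begin{stmt}{3.1.3 Lemma}
If $g$ and $g'$ have matching cores, then $\Per_g(z)=\Per_{g'}(z)$ for all $z\in Z(G)$.
\end{stmt}

\begin{proof}[Proof of Lemma 3.1.3]
It suffices to show that $\Per_g(z)$ is the same whether it is computed in $G$ or in $H=\exp\fh$. By (i), $H$ is the fixed set of an isometry, so it is totally geodesic. Every geodesic of $H$ is therefore a geodesic of $G$.

Conversely, suppose that $z$ translates a geodesic $\sigma$ of $G$. Being central, $z$ also translates every left translate of $\sigma$, so we may assume that $\sigma(0)=e$. By (ii), there is an orthogonal automorphism $\kappa$ with $\kappa(z)=z$ and $\kappa\dot\sigma(0)\in\fh$. The geodesic $\kappa\circ\sigma$ lies in $H$, has the same speed as $\sigma$, and is translated by $z$.
\end{proof}

\begin{stmt}{3.1.4 Theorem}
Let $G$ be strictly nonsingular. If $g$ and $g'$ induce the same metric on $G/Z(G)$ and have matching cores, then they are isoperiodic and have the same volume element.
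\end{stmt}

\begin{proof}[Proof of Theorem 3.1.4]
Apply Lemma 3.1.1 with $\fl=\fz$ to the noncentral elements, and Lemma 3.1.3 to the central ones. The volume elements agree because the metrics agree on $\fz$ and on $\fg/\fz$.
\end{proof}

\head{\S3.2 Main Theorem}

\begin{stmt}{3.2.1 Main Theorem}
Let $k\ge3$ and $r\ge2$. There exist a rational, strictly nonsingular, $k$-step nilpotent Lie group $G$ with one-dimensional center, and left invariant metrics $g_1,\dots,g_r$ on $G$, with the following properties for every lattice $\Gamma$ of $G$.
\begin{enumerate}
\item[(i)] The manifolds $(\Gamma\bs G,g_i)$ have the same volume, and the identity of $\Gamma$ marks the length spectrum between any two of them.
\item[(ii)] No two of them are isospectral on $p$-forms for any $p$ with $0\le p\le\dim G$.
\end{enumerate}
\end{stmt}

The essential ingredient is the Main Example, which we state here and construct in Section 4.

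\begin{stmt}{3.2.2 Proposition}
There is a rational, strictly nonsingular, three-step Lie algebra of dimension $23$ with two metrics $g,g'$ that satisfy the hypotheses of Theorem 3.1.4 and have scalar curvatures $-31/2$ and $-16$. Its center is spanned by a rational vector $W$ of length one for both metrics.
\end{stmt}

To raise the step, we use the Lie algebras $\ff_m$, $m\ge0$, with orthonormal basis $X,Y_0,\dots,Y_m,Y'_0,\dots,Y'_{m-1},W$ and brackets
\begin{gather*}
[X,Y_i]=Y_{i+1},\quad [Y_i,Y'_i]=W\quad(0\le i<m),\\
[X,Y_m]=W,\qquad [X,Y'_i]=-Y'_{i-1}\quad(0<i<m).
\end{gather*}
Here and below, brackets of basis vectors that are not listed or forced by antisymmetry are zero. The Jacobi identity holds because $\ad X$ is a derivation of the span of the other basis vectors. Giving $X,Y_i,Y'_i,W$ the degrees $1,\,i+1,\,m+1-i,\,m+2$ shows that $\ff_m$ has step $m+2$.

The algebra $\ff_m$ is strictly nonsingular with center $\R W$. Indeed, let $E\notin\R W$. If $X^*(E)\ne0$, then $[E,Y_m]$ is a nonzero multiple of $W$. If $X^*(E)=0$, the same is true of some $[E,Y_i]$ or $[E,Y_i']$, unless $E\in\spn(Y_m,W)$. In that last case it is true of $[E,X]$.

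\begin{proof}[Proof of Main Theorem 3.2.1]
Let $\fg$ be the central product of $r-1$ copies of the algebra in Proposition 3.2.2, one copy of $\ff_{k-2}$, and at most two copies of $\ff_0$. Each copy of $\ff_0$ adds $2$ to the dimension, so we can arrange that $\dim\fg\equiv2\pmod3$. Then $\fg$ is rational, strictly nonsingular and $k$-step, with center $\R W$.

Define $g_i$ by using $g'$ on $i-1$ of the first $r-1$ factors and $g$ on the rest of them. All the $g_i$ induce the same metric on $\fg/\R W$. Isometric isomorphisms of the factors that fix $W$ combine to give an isometric isomorphism of central products. Hence a central product of cores is a core, where each $\ff_m$ serves as its own core, and any two of the $g_i$ have matching cores. Theorem 3.1.4 gives (i).

By (2.2.2), $\scal(g_i)=\scal(g_1)-(i-1)/2$. Now (ii) follows from (2.2.3).
\end{proof}

\head{\S3.3 The Case of a One-Dimensional Center}

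\begin{stmt}{3.3.1 Theorem}
Suppose that $Z(G)$ is one-dimensional and that $(\Gamma_1\bs G,g)$ and $(\Gamma_2\bs G,g)$ have the same marked length spectrum. Then $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$. Consequently, if $G$ is also strictly nonsingular and three-step, the two manifolds are isospectral on functions.
\end{stmt}

\begin{proof}[Proof of Theorem 3.3.1]
Extend the marking to an automorphism $\Phi$ of $G$. Write $\fz=\R W$ and $\Phi W=cW$. We must show that $|c|=1$. If not, we may assume that $|c|>1$, after exchanging the lattices if necessary.

The function $f(t)=d(e,\exp tW)$ is Lipschitz. A central element $z\neq e$ of either lattice moves every point of $G$ by the distance $d(e,z)$. This number is therefore the least length of a loop in the class of $z$, and hence the least element of $\Per_g(z)$. So $f(ct)=f(t)$ whenever $\exp tW\in\Gamma_1$. These $t$ form a lattice in $\R$, and thus $|f(ct)-f(t)|\le C$ for all real $t$ and some constant $C$. By induction,
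\[
f(c^m)\le f(1)+Cm .
\]

On the other hand, $|\log x|$ is bounded by a polynomial in $d(e,x)$. To see this, realize $G$ by unipotent triangular matrices; the endpoint of a curve from $e$ is then a finite sum of iterated integrals of its velocity. So $|c|^m$ is bounded by a polynomial in $m$, a contradiction. The last assertion now follows from Gornet's Theorem.
\end{proof}

\head{Section 4: Three-Step Counterexamples}

We define the algebras over $\K=\R$ or $\C$, since the complex case is needed in Section 5. Let $d=\dim_\R\K$. Consider the Lie algebra over $\K$ with basis $X,Z,W$ and $A_j,B_j,U_j,V_j$ for $1\le j\le n$, and with brackets
\begin{gather*}
[A_j,B_j]_0=Z,\qquad [X,A_j]_0=U_j,\qquad [X,B_j]_0=V_j,\\
[U_j,B_j]_0=[A_j,V_j]_0=W,\qquad [X,Z]_0=2W .
\end{gather*}
The only nontrivial case of the Jacobi identity is the triple $X,A_j,B_j$, where it reads $2W-W-W=0$.

Let $\beta_j=A_j^*\wedge B_j^*$. For $s\in\K^n$, let $\fg_\K(s)$ be the same real vector space with the bracket
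\[
[E,F]_s=[E,F]_0+\sum_j\re\big(\beta_j(E,F)\big)\,s_jW .
\]
The added term is central and vanishes if $E$ or $F$ is a bracket. So $\fg_\K(s)$ is a real three-step Lie algebra. Its \emph{standard metric} is the real part of the Hermitian product for which the given basis is orthonormal.

The algebra $\fg_\K(s)$ is strictly nonsingular with center $\K W$. If $E$ has a nonzero coordinate along $X$, $A_j$ or $B_j$, then its brackets with $\K Z$, $\K V_j$ or $\K U_j$, respectively, fill out $\K W$. If it has no such coordinate but has one along $Z$, $V_j$ or $U_j$, use $\K X$, $\K A_j$ or $\K B_j$.

We need three kinds of maps, each of which fixes the center pointwise.

\smallskip
(1) For $t\in\K$, write $s+t=(s_1+t,\dots,s_n+t)$. Since $Z^*([E,F]_s)=\sum_j\beta_j(E,F)$, the map
\[
\psi_t(E)=E+\re(Z^*(E))\,tW
\]
is an isomorphism $\fg_\K(s)\to\fg_\K(s+t)$. It is the identity modulo the center.

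\smallskip
(2) Let $\theta$ be the $\K$-linear map that negates $X,Z,A_j,V_j$ and fixes $W,B_j,U_j$. It preserves $[\ ,\ ]_0$ and negates every $\beta_j$. So it is an isometric isomorphism $\fg_\K(s)\to\fg_\K(-s)$.

\smallskip
(3) Suppose that $s_j$ has one value for all $j$ in a set $J$ of $m$ indices. Let $U(m)=O(2m)\cap Sp(2m,\R)$ act on $\spn_\R\{A_j,B_j:j\in J\}\cong\C^m$, preserving the metric and $\sum_{j\in J}\beta_j$. Let it act by the same matrices on $\spn_\R\{U_j,V_j:j\in J\}$ and trivially on the other basis vectors, and extend $\K$-linearly. The brackets among vectors with indices in $J$ are all expressed through $\sum_{j\in J}\beta_j$, and $\ad X$ intertwines the two actions. So $U(m)$ acts by orthogonal automorphisms of $\fg_\K(s)$.

\begin{stmt}{4.1 Proposition}
Suppose that each value taken by $s$ is taken at least $2d$ times, and that $s+t$ and $-s$ take the same set of values. On $\fg_\K(s)$, let $g$ be the standard metric, and let $g'$ be the pullback by $\psi_t$ of the standard metric of $\fg_\K(s+t)$. Then $g$ and $g'$ satisfy the hypotheses of Theorem 3.1.4.
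\end{stmt}

\begin{proof}[Proof of Proposition 4.1]
The quotient metrics agree by (1). For each value of $s$, select $2d$ indices at which it is taken. Let $\fh$ be the $\K$-span of $X,Z,W$ and the basis vectors with selected indices. It is the fixed set of the orthogonal automorphism that negates the other basis vectors.

If a value is taken $m$ times, the corresponding part of $\fg_\K(s)$ is a sum of $2d$ copies of the standard $U(m)$-module $\C^m$. Any $2d$ vectors of $\C^m$ can be moved into $\C^{2d}$ by a single unitary matrix. So $\fh$ is a core, by (3).

Up to renumbering the indices, this core depends only on the set of values of $s$. The vectors $s+t$ and $-s$ also take each of their values at least $2d$ times. Hence the cores of $\fg_\K(s+t)$ and $\fg_\K(-s)$ differ only by a renumbering. Finally, $\theta$ carries the core of $\fg_\K(s)$ isometrically onto that of $\fg_\K(-s)$.
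\end{proof}

\head{Example I}

Take $\K=\R$, $n=5$, $t=-1$ and
\[
s=(1,1,0,0,0),\qquad s+t=(0,0,-1,-1,-1).
\]

\begin{proof}[Proof of Proposition 3.2.2]
The algebra $\fg_\R(s)$ has dimension $23$ and integer structure constants. Both $s+t$ and $-s$ have the set of values $\{0,-1\}$, so Proposition 4.1 applies. By (2.2.2), for any $u\in\R^n$ the standard metric of $\fg_\R(u)$ has scalar curvature
\[
-\tfrac12\Big(4+5n+\sum_ju_j^2\Big).
\]
This equals $-31/2$ for $u=s$ and $-16$ for $u=s+t$.
\end{proof}

This completes the proof of the Main Theorem. The example also survives a finer way of counting lengths.

\begin{stmt}{4.2 Proposition}
Let $G,g,g'$ be as in Example I, let $\Gamma$ be a lattice, and fix $\gamma\in\Gamma$ and $\lambda>0$. The space of closed geodesics $\R/\Z\to\Gamma\bs G$ of length $\lambda$ in the class of $\gamma$ has the same number of connected components for $g$ as for $g'$.
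\end{stmt}

\begin{proof}[Proof of Proposition 4.2]
Fix one of the two metrics. Let $\mathcal C$ be the space of geodesics of $G$ of speed $\lambda$ translated by $\gamma$. The space in the statement is the quotient of $\mathcal C$ by the centralizer of $\gamma$ in $\Gamma$. The centralizer in $G$ is connected and acts on $\mathcal C$, so the quotient has as many components as $\mathcal C$.

Suppose that $\gamma$ is not central, and use the notation of the proof of Lemma 3.1.1 with $L=Z(G)$. Let $\bar{\mathcal C}$ be the analogous space for $\bar\gamma$, and let $\mathcal P$ be the space of horizontal lifts of its elements. Then $\mathcal P$ is a principal $L$-bundle over $\bar{\mathcal C}$. Also $\mathcal C=h^{-1}(e)$ and $h(a(z)\sigma)=zh(\sigma)$, so $\mathcal P\cong\mathcal C\times L$. Hence $\mathcal C$ and $\bar{\mathcal C}$ have equally many components, and $\bar{\mathcal C}$ is the same for both metrics.

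Suppose that $\gamma$ is central. Then $\mathcal C=G\times\mathcal C_e$, where $\mathcal C_e\subset\fg$ is the set of initial velocities at $e$. This set is invariant under $U(2)\times U(3)$. Each orbit meets the core $\fh$ in exactly one orbit of $U(2)\times U(2)$, because a pair of vectors is determined up to a unitary map by its Hermitian Gram matrix. The natural map
\[
(\mathcal C_e\cap\fh)/(U(2)\times U(2))\longrightarrow\mathcal C_e/(U(2)\times U(3))
\]
is thus a continuous proper bijection, hence a homeomorphism. Both groups are connected, so $\mathcal C_e$ has as many components as $\mathcal C_e\cap\fh$. The isometry between the cores identifies the sets $\mathcal C_e\cap\fh$ for $g$ and $g'$.
\end{proof}

\head{Example II}

The dimension can be lowered to $15$ by using the next heat invariant. Let $\varepsilon=(1,1,-1,-1,-1)$. For $s\in\R$, let $\fg(s)$ have orthonormal basis $X,Y_1,Y_2,Z,W$ and $P_j,Q_j$ for $1\le j\le5$, with
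\begin{gather*}
[X,Y_1]=Z+sW,\qquad [X,P_j]=\varepsilon_jQ_j,\qquad [Y_2,P_j]=Q_j,\\
[X,Z]=[Y_1,Y_2]=[P_j,Q_j]=W .
\end{gather*}
Every double bracket of three distinct basis vectors vanishes, so this is a Lie algebra. It has step three. The first five vectors span a subalgebra $\fg_0$, isomorphic to the algebra of \cite[Example II]{Gt2}.

To check strict nonsingularity, let $E\notin\R W$ and find its first nonzero coordinate in the order $X$; $P_j$; $Y_1$; $Y_2$; $Z$; $Q_j$. Its bracket with $Z$; $Q_j$; $Y_2$; $Y_1$; $X$; $P_j$, respectively, is a nonzero multiple of $W$.

The substitution $Z\mapsto Z-2W$ is an isomorphism $\fg(1)\to\fg(-1)$. Let $G$ have Lie algebra $\fg(1)$, let $g$ be the given metric, and let $g'$ be pulled back from $\fg(-1)$.

\begin{stmt}{4.3 Proposition}
The metrics $g$ and $g'$ induce the same metric on $G/Z(G)$ and are isoperiodic. For no lattice $\Gamma$ are $(\Gamma\bs G,g)$ and $(\Gamma\bs G,g')$ isospectral on functions.
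\end{stmt}

\begin{proof}[Proof of Proposition 4.3]
The isomorphism above is the identity modulo $\R W$, so the quotient metrics agree. The group $O(2)\times O(3)$ acts by orthogonal automorphisms, in the same way on the $P_j$ as on the $Q_j$. Any two vectors of $\R^3$ can be rotated into $\R^2$, so omitting $P_5$ and $Q_5$ gives a core. Negating $X$ and $Z$ and exchanging the indices $1,2$ with $3,4$ is an isometric isomorphism from the core of $\fg(1)$ to that of $\fg(-1)$. It fixes $W$, so Theorem 3.1.4 applies.

By (2.2.3), it remains to show that $|R|^2-|\Ric|^2$ takes different values at $s=\pm1$. Write $\equiv$ for equality modulo even functions of $s$. Put
\[
\fm_j=\spn(P_j,Q_j),\qquad N_j=Y_2+\varepsilon_jX,\qquad
\nu_j=\big|\ad N_j|_{\fg_0}\big|^2=2+(\varepsilon_js-1)^2 .
\]
Negating one $\fm_j$ is an orthogonal automorphism. So $\fg_0$ is totally geodesic, and a component of $R$ or $\Ric$ vanishes unless each $\fm_j$ supplies an even number of its arguments. Negating $X$ and $Z$ shows that the curvature invariants of $\fg_0$ are even in $s$, and so is $\Ric_0(W,W)$, where $\Ric_0$ is the Ricci tensor of $\fg_0$.

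By (2.2.2), the restriction of $\Ric$ to $\fm_j$ is independent of $s$, and its restriction to $\fg_0$ is
\[
\Ric_0+\tfrac12\sum_j(W\otimes W-N_j\otimes N_j).
\]
Since $N_j\perp[\fg_0,\fg_0]$, we have $\Ric_0(N_j,N_j)=-\nu_j/2$. Therefore $|\Ric|^2\equiv\frac12\sum_j\nu_j$.

For $Y\in\fg_0$, put $b=\langle N_j,Y\rangle$ and $c=\langle W,Y\rangle$. The Koszul formula gives
\[
\nabla_YP_j=\tfrac{b-c}2\,Q_j,\qquad
\nabla_YQ_j=\nabla_{Q_j}Y=\tfrac{c-b}2\,P_j,\qquad
\nabla_{P_j}Y=-\tfrac{b+c}2\,Q_j .
\]
These formulas do not involve $s$. They also determine the covariant derivatives among the $P_i$ and $Q_j$, which lie in $\fg_0$. So the components of $R$ with no argument in $\fg_0$ are independent of $s$.

Now let $Y,Y'$ run over the basis of $\fg_0$. On $\fm_j$, the operator $R(Y,Y')$ is $\frac12\langle[Y,Y'],W\rangle$ times a rotation through a right angle. These components contribute an even function of $s$. The remaining components are the entries of the operators
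\[
E\longmapsto R(E,Y)Y'=\nabla_E\nabla_YY'-\nabla_Y\nabla_EY'-\nabla_{[E,Y]}Y'\qquad(E\in\fm_j),
\]
and each occurs four times in $|R|^2$. In the basis $P_j,Q_j$, the last two terms are diagonal and independent of $s$. The first term is off-diagonal, with squared norm
\[
\tfrac12\langle\nabla_YY',N_j\rangle^2+\tfrac12\langle\nabla_YY',W\rangle^2 .
\]
Here $\langle\nabla_YY',W\rangle=\frac12\langle[Y,Y'],W\rangle$ again contributes an even function. The form $\langle\nabla_YY',N_j\rangle$ is the symmetric part of the nilpotent operator $\ad N_j|_{\fg_0}$, so its squared norm is $\nu_j/2$. Thus $|R|^2\equiv\sum_j\nu_j$, and
\[
|R|^2-|\Ric|^2\equiv\tfrac12\sum_j\nu_j\equiv-s\sum_j\varepsilon_j=s .\qedhere
\]
\end{proof}

\head{Section 5: Locally Isometric Counterexamples}

Examples I and II show that hypothesis (a) of Gornet's Theorem is needed. We now keep (a) and delete the other hypotheses one at a time.

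\begin{stmt}{5.1 Theorem}
Under each of the following conditions, there exist a metric group $(G,g)$ and lattices $\Gamma_1,\Gamma_2$ such that $(\Gamma_1\bs G,g)$ and $(\Gamma_2\bs G,g)$ have the same marked length spectrum but are not isospectral on functions.
\begin{enumerate}
\item[(i)] $G$ is three-step, and $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$.
\item[(ii)] $G$ is three-step and strictly nonsingular, and $\dim Z(G)=2$.
\item[(iii)] $G$ is strictly nonsingular of any prescribed step $k\ge5$, $\dim Z(G)=1$, and $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$.
\end{enumerate}
\end{stmt}

The three parts are proved by Examples III, IV and V. Curvature cannot distinguish locally isometric manifolds, but it may distinguish their quotients. The next lemma makes use of this.

\begin{stmt}{5.2 Lemma}
Let $G$ be rational, let $L=\exp\fl$ be a rational central subgroup, and let $g,g'$ be metrics on $G$. Suppose that $\bar g$ and $\bar g'$ are not isospectral on the quotient of $G/L$ by some lattice in $(G/L)_\Q$. Then $g$ and $g'$ are not isospectral on the quotient of $G$ by some lattice in $G_\Q$.
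\end{stmt}

\begin{proof}[Proof of Lemma 5.2]
Lift a finite generating set of the given lattice to $G_\Q$. Together with a lattice of $L_\Q$, the lifts generate a lattice $\Gamma$ of $G$. For $m\ge1$, put
\[
\Gamma^{(m)}=\Gamma\cdot\exp\big(\tfrac1m\log(\Gamma\cap L)\big).
\]
This is a lattice with the same image in $G/L$.

Decompose $L^2(\Gamma^{(m)}\bs G)$ under the torus $L/(\Gamma^{(m)}\cap L)$. For either metric, write $\Delta=-\sum E_i^2$ in an orthonormal basis that contains a basis of $\fl$. On the invariant functions, $\Delta$ is the Laplacian of the quotient nilmanifold. On their orthogonal complement, $\Delta\ge-\sum_{E_i\in\fl}E_i^2\ge cm^2$, where $c>0$ does not depend on $m$. So below $cm^2$ the two spectra are those of the quotient nilmanifolds. For large $m$ they differ.
\end{proof}

We write $H(\Gamma,g)$ for the heat trace on functions of $(\Gamma\bs G,g)$. It is real analytic in $t>0$, tends to $1$ as $t\to\infty$, determines the spectrum, and is multiplicative under Riemannian products.

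\head{Example III: Without Strict Nonsingularity}

We use the following theorem of Moore and Wolf \cite{MW}, in the form given in \cite[Theorems 3.6, 3.7 and proof of Lemma 3.4]{Gt1}. Let $G$ be strictly nonsingular, $\bar G=G/Z(G)$, and $\Gamma$ a lattice with image $\bar\Gamma$. As a representation of $G$,
\[
L^2(\Gamma\bs G)=L^2(\bar\Gamma\bs\bar G)\oplus\bigoplus_\mu m_\mu\pi_\mu .
\]
Here $\mu$ runs over the nonzero elements of the lattice dual to $\log(\Gamma\cap Z(G))$. The irreducible representation $\pi_\mu$ depends only on $\mu$, and $m_\mu$ is the covolume of $\bar\Gamma$ times a number depending only on $\mu$.

Let $G,g,g'$ be as in Example II, and let $\Gamma$ be a lattice. The group $\bar\Gamma$ maps onto $\Z$, so $\Gamma$ has a subgroup $\Gamma'$ of index two containing $\Gamma\cap Z(G)$. On $(G\times G,\,g\times g')$, take
\[
\Gamma_1=\Gamma\times\Gamma',\qquad \Gamma_2=\Gamma'\times\Gamma .
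\]

\begin{proof}[Proof of Theorem 5.1(i)]
The two lattices meet the center in the same subgroup. Since $g$ and $g'$ are isoperiodic, (2.1.1) shows that the exchange of factors marks the length spectrum.

Let $h$ and $h'$ be the heat traces of $(\bar\Gamma\bs\bar G,\bar g)$ and $(\bar\Gamma'\bs\bar G,\bar g)$, and recall that $\bar g=\bar g'$. By the theorem of Moore and Wolf, there are functions $u,u'$ with
\[
H(\Gamma,g)=h+u,\quad H(\Gamma,g')=h+u',\quad H(\Gamma',g)=h'+2u,\quad H(\Gamma',g')=h'+2u' .
\]
The heat traces of the two products therefore differ by
\[
(h+u)(h'+2u')-(h'+2u)(h+u')=(u'-u)(2h-h').
\]
The first factor is not identically zero, by Proposition 4.3. The second tends to $1$ as $t\to\infty$. Both are analytic, so their product is not identically zero.
\end{proof}

\head{Example IV: Without Equal Central Lattices}

From now on $n=9$, with $\varepsilon_j=1$ for $j\le4$ and $\varepsilon_j=-1$ for $j\ge5$. Let $G$ have Lie algebra $\fg_\C(s)$, where $s_j=1+i\varepsilon_j$, and take $t=-2$. This group is rational, of dimension $78$.

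\begin{proof}[Proof of Theorem 5.1(ii)]
We have $s+t=-\bar s$, and both $-\bar s$ and $-s$ have the set of values $\{-1\pm i\}$. So the metrics $g,g'$ of Proposition 4.1 are isoperiodic. Complex conjugation of coordinates, composed with $\theta$, is an isometric isomorphism $\fg_\C(-\bar s)\to\fg_\C(s)$. Composing it with $\psi_t$ gives an automorphism $\Phi$ of $G$ with $g'=\Phi^*g$.

Let $\fl=\R(1-i)W$. In $\fg_\C(u)$, the only brackets of real basis vectors that involve $u$ are $[A_j,B_j]=-[iA_j,iB_j]=Z+u_jW$. So the scalar curvature of $\fg_\C(u)/\fl$ is
\[
\text{const}-\tfrac12\sum_j(\re u_j+\im u_j)^2 .
\]
The sum equals $16$ for $u=s$ and $20$ for $u=s+t$. By (2.2.3) and Lemma 5.2, there is a lattice $\Gamma_1$ for which $g$ and $g'$ are not isospectral. Put $\Gamma_2=\Phi(\Gamma_1)$.
\end{proof}

\head{Example V: Without the Restriction to Step Three}

We first construct a four-step counterexample whose Lie algebra $\fn$ carries a closed nondegenerate two-form. We then pass to a central extension of $\fn\oplus\fn$.

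Let $\fa=\fg_\R(\varepsilon)$ and $\fb=\fa/\R W$, with projection $A\mapsto\bar A$. The form $\omega(\bar A,\bar B)=W^*([A,B])$ on $\fb$ is closed and nondegenerate. The derived algebra $\fd=\spn(\bar Z,\bar U_j,\bar V_j)$ is central in $\fb$ and Lagrangian for $\omega$. Define a product on $\fb$ by the standard formula for a torsion-free symplectic connection:
\[
3\,\omega(b\cdot b',b'')=\omega([b,b'],b'')+\omega([b,b''],b').
\]
The right side is symmetric in $b',b''$, and it vanishes if any argument lies in $\fd$. These facts and the closedness of $\omega$ give
\begin{gather*}
\omega(b\cdot b',b'')+\omega(b',b\cdot b'')=0,\qquad b\cdot b'-b'\cdot b=[b,b'],\\
\fb\cdot\fb\subset\fd,\qquad \fb\cdot\fd=\fd\cdot\fb=0 .
\end{gather*}
Let $A\in\fa$ act on the vector space $M_0=\R S\oplus\fb\oplus\R T$ by
\[
AS=\bar A+2W^*(A)T,\qquad Ab=\bar A\cdot b+\omega(\bar A,b)T,\qquad AT=0 .
\]

\begin{stmt}{5.3 Lemma}
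This is a representation of $\fa$, and it preserves the symplectic form $\Omega_0=\omega+T^*\wedge S^*$. Moreover, $T\in AM_0$ for every nonzero $A\in\fa$, and $T\in\fa m$ for every $m\in M_0$ outside $\R T$.
\end{stmt}

\begin{proof}[Proof of Lemma 5.3]
The identities above give
\[
(AB-BA)S=[\bar A,\bar B]+2\omega(\bar A,\bar B)T,\qquad (AB-BA)b=\omega([\bar A,\bar B],b)T .
\]
These are $[A,B]S$ and $[A,B]b$. Invariance of $\Omega_0$ on $\fb\times\fb$ is the first identity. Also $\Omega_0(AS,b)+\Omega_0(S,Ab)=\omega(\bar A,b)-\omega(\bar A,b)=0$, and the other cases are trivial.

For each nonzero $b\in\fb$ there is $b'$ with $\omega(b,b')\ne0$ and $b\cdot b'=b'\cdot b=0$. Indeed, we can choose $b'\in\fd$ if $b\notin\fd$, and the products vanish automatically if $b\in\fd$. This proves the last assertions when $\bar A\neq0$ and when $S^*(m)=0$. The remaining cases follow from $Wm=2S^*(m)T$.
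\end{proof}

Adjoin a central vector $Y$ to $\fa$, and let $Y$ act trivially on $M_0$. Let $M_1$ have basis $C_j,D_j$ $(1\le j\le9)$ and $E_1,E_2,E_3,F$. Let $\fa\oplus\R Y$ act on $M_1$ by
\[
A_jF=YD_j=C_j,\qquad B_jD_j=YE_2=E_1,
\]
with all other products of basis vectors zero. This is a representation, since the derived algebra acts trivially and the composite of any two of the operators is zero. Put $M=M_0\oplus M_1$ and
\[
\fn=(\fa\oplus\R Y)\ltimes M,
\]
with $M$ abelian. This is a rational Lie algebra of dimension $102$. The composite of any four operators on $M$ vanishes and $[W,S]=2T$, so $\fn$ has step four. Let $N$ be the corresponding group.

\begin{stmt}{5.4 Lemma}
The following two-form on $\fn$ is closed and nondegenerate:
\begin{align*}
\Omega=\Omega_0&+\Big(X^*\wedge W^*+\sum_jU_j^*\wedge(V_j^*+\varepsilon_jB_j^*)\Big)\\
&+\Big(Z^*\wedge F^*+E_1^*\wedge Y^*+\sum_jC_j^*\wedge B_j^*\Big)
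+\Big(E_2^*\wedge E_3^*+\sum_jA_j^*\wedge D_j^*\Big).
\end{align*}
Here $\Omega_0$ and the coordinate functions of $\fa$ are extended by zero to the other summands.
\end{stmt}

\begin{proof}[Proof of Lemma 5.4]
Nondegeneracy is clear from the formula. The form $\Omega_0$ is closed because it is invariant. Put $\partial=-d$, so that $\partial\xi=\xi([\ ,\ ])$ for a one-form $\xi$, and omit wedge signs. The forms $X^*$, $Y^*$, $A_j^*$, $B_j^*$, $D_j^*$, $F^*$, $E_2^*$, $E_3^*$ are closed, which disposes of the third parenthesis. For the first,
\begin{align*}
\partial(X^*W^*)&=-X^*\sum_j(U_j^*B_j^*+A_j^*V_j^*+\varepsilon_jA_j^*B_j^*),\\
\partial(U_j^*V_j^*)&=X^*(A_j^*V_j^*+U_j^*B_j^*),\qquad \partial(U_j^*B_j^*)=X^*A_j^*B_j^* .
\end{align*}
For the second,
\begin{gather*}
\partial(Z^*F^*)=\sum_jA_j^*B_j^*F^*,\qquad \partial(E_1^*Y^*)=\sum_jB_j^*D_j^*Y^*,\\
\partial(C_j^*B_j^*)=A_j^*F^*B_j^*+Y^*D_j^*B_j^* .
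\end{gather*}
In each case the terms cancel.
\end{proof}

Let $\langle\ ,\ \rangle$ be the inner product on $\fn$ for which the listed basis vectors, including the induced basis of $\fb\subset M_0$, are orthonormal. Let $g_\pm$ be its pullback by the linear map
\[
\psi_\pm(E)=E+W^*(E)\,Y\pm Z^*(E)\,T .
\]
Let $\tau$ be the automorphism of $\fn$ that equals $1$ on $\fa\oplus\R Y$ and $-1$ on $M$. Since $\tau\psi_+=\psi_-\tau$, it is an isometry from $g_+$ to $g_-$.

\begin{stmt}{5.5 Proposition}
The metrics $g_+$ and $g_-$ are isoperiodic. There is a lattice $\Gamma\subset N_\Q$ for which they are not isospectral.
\end{stmt}

\begin{proof}[Proof of Proposition 5.5]
The vector $T$ is central, and $g_+$ and $g_-$ induce the same metric on $\fn/\R T$. The subspace $I=\spn(C_j,E_1)=[Y,M]$ is also central, and
\[
\fn/I=(\fa\ltimes M_0)\oplus\mathfrak e,\qquad \mathfrak e=\spn(Y,D_j,E_2,E_3,F),
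\]
where $\mathfrak e$ is abelian. By Lemma 5.3, the center of $\fn/I$ is $\R T\oplus\mathfrak e$. The quotient metrics on $\fn/I$ are given by the same formulas for $\psi_\pm$.

We claim that these quotient metrics have matching cores. An orthogonal automorphism of $\fa$ fixing $W$ preserves $\omega$ and the product on $\fb$. It therefore extends to an automorphism of $\fn/I$ that preserves $\langle\ ,\ \rangle$ and fixes $S$, $T$ and $\mathfrak e$. In this way the group $U(5)$ belonging to the indices $5,\dots,9$ acts on $\fn/I$, and it commutes with $\psi_\pm$. The nontrivial part of this action consists of four copies of $\C^5$, two in $\fa$ and two in $\fb$. So the subalgebra $\fh$ obtained by omitting the index $9$ from $\fa$ and from $\fb$ is a core for both metrics.

The algebra $\fh$ is built from $\fa'=\fg_\R(\varepsilon_1,\dots,\varepsilon_8)$ and $\mathfrak e$ in the same way as $\fn/I$ is built from $\fa$ and $\mathfrak e$. The map $\theta$, followed by the exchange of the indices $1,\dots,4$ with $5,\dots,8$, is an orthogonal automorphism of $\fa'$ that fixes $W$ and negates $Z$. Its extension $\theta'$ to $\fh$ fixes $\R T\oplus\mathfrak e$ and satisfies $\theta'\psi_+=\psi_-\theta'$. This proves the claim.

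Now let $x\in N$, and write $\log x=A+cY+m$ with $A\in\fa$ and $m\in M$.

\smallskip
\emph{Case 1: $A\neq0$.} By Lemma 5.3, $T\in[\log x,M_0]$. Lemma 3.1.1 with $\fl=\R T$ gives $\Per_{g_+}(x)=\Per_{g_-}(x)$.

\smallskip
\emph{Case 2: $A=0$ and $c=0$.} Here $\tau(x)=x^{-1}$, so $\Per_{g_+}(x)=\Per_{g_-}(x^{-1})=\Per_{g_-}(x)$.

\smallskip
\emph{Case 3: $A=0$ and $c\ne0$.} Here $I=[\log x,M]$, so Lemma 3.1.1 lets us pass to $\fn/I$. If the $M_0$-component of $m$ is not in $\R T$, then $T\in[\log x,\fa]$ modulo $I$ by Lemma 5.3, and we finish as in Case 1. Otherwise $\log x$ is central modulo $I$, and Lemma 3.1.3 applies by the claim.

\smallskip
Thus $g_+$ and $g_-$ are isoperiodic.

For the second assertion, divide $\fn/I$ by the central line $\R(Y-T)$. On $\fn/I$, the maps $\psi_\pm^{-1}$ change each basis vector by a central vector, and this does not affect brackets. Among the brackets of basis vectors, $\psi_+$ and $\psi_-$ differ only on
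\[
\psi_\pm[A_j,B_j]=Z+\varepsilon_jW+\varepsilon_jY\pm T .
\]
Modulo $\R(Y-T)$, this vector has squared length $2+(\varepsilon_j\pm1)^2/2$. Since $\sum_j\varepsilon_j\ne0$, the two quotient metrics have different scalar curvatures by (2.2.2). Now use (2.2.3) and apply Lemma 5.2 twice, first to this line and then to $I$.
\end{proof}

\begin{proof}[Proof of Theorem 5.1(iii)]
Let $\hat\fn=\fn\oplus\R\hat W$ be the central extension defined by $\Omega$. It is rational. It is also strictly nonsingular with center $\R\hat W$, as noted in \cite[3.7]{Gt3}. Indeed, the coadjoint orbit of $\hat W^*$ is open in the hyperplane $\{\xi(\hat W)=1\}$ because $\Omega$ is nondegenerate. It is closed because the action is unipotent. So it is the whole hyperplane, and no $\xi$ in the hyperplane vanishes on $[E,\hat\fn]$ when $E\notin\R\hat W$. That is, $\hat W\in[E,\hat\fn]$. Taking $E$ in the fourth term of the lower central series shows that $\hat\fn$ has step five.

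Extend $g_\pm$ to $\hat\fn$ by making $\hat W$ a unit vector orthogonal to $\fn$. Let $(\fg,g)$ be the central product of $(\hat\fn,g_+)$, $(\hat\fn,g_-)$ and, if $k>5$, the algebra $\ff_{k-2}$. It is strictly nonsingular of step $k$, and it has dimension $205$ when $k=5$. Let $\Phi$ be the automorphism that exchanges the two copies of $\hat\fn$. It fixes $Z(G)$ pointwise.

We have $G/Z(G)=N\times N\times N'$, where $N'$ is trivial if $k=5$. The metrics induced by $g$ and $\Phi^*g$ have the form $g_+\times g_-\times g_0$ and $g_-\times g_+\times g_0$. They are isoperiodic, by Proposition 5.5 and (2.1.1). So Lemma 3.1.1 gives $\Per_g(x)=\Per_g(\Phi(x))$ for noncentral $x$. For central $x$ this is trivial. Hence $g$ and $\Phi^*g$ are isoperiodic.

Take $\Gamma$ from Proposition 5.5, and put $\Gamma'=\Gamma\cap\tau(\Gamma)$. This lattice is $\tau$-invariant, so $H(\Gamma',g_+)=H(\Gamma',g_-)$, whereas $H(\Gamma,g_+)\ne H(\Gamma,g_-)$. For any lattice $\Gamma''\subset N'_\Q$, the two quotient metrics therefore have different heat traces for the lattice $\Gamma\times\Gamma'\times\Gamma''$. By Lemma 5.2, there is a lattice $\Gamma_1$ of $G$ for which $g$ and $\Phi^*g$ are not isospectral. Put $\Gamma_2=\Phi(\Gamma_1)$. Since $\Phi$ fixes the center, $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$.
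\end{proof}

\end{document}
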